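\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\defword}[1]{\textbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The optimal time for strong hypercontractivity on complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
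  We prove that on every stratified complex Lie group, the dilation
  semigroup contracts holomorphic $L^q$ of the heat kernel measure into
  $L^p$ from exactly the same time as in Janson's Gaussian theorem,
  and we find all extremal functions.  This sharpens a theorem of
  Eldredge, Gross and Saloff-Coste, which cannot reach this time on
  any nonabelian group, even with the best logarithmic Sobolev
  constant.  The underlying inequality holds on all connected complex
  Lie groups.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{EGS}, Eldredge, Gross and Saloff-Coste carried strong
hypercontractivity over to hypoelliptic heat kernel measures on
stratified complex Lie groups.  The time after which their estimate
applies is governed by the constant in a logarithmic Sobolev
inequality.  Here we determine the optimal time, which turns out to
depend neither on that constant nor on the group.

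The model is $\CC^n$ with the Gaussian density
$\rho_a(z)=(\pi a)^{-n}e^{-|z|^2/a}$.  Let $A$ be the
Ornstein--Uhlenbeck operator, the generator of the form
$Q(f)=\int|\nabla f|^2\rho_a\,dz$.  On the space $\Hol$ of holomorphic
functions its semigroup is a dilation, $e^{-tA}f(z)=f(e^{-2t/a}z)$.
For $0<q\le p<\infty$ put
\begin{equation}\label{tstar}
  t_*(p,q)=\frac a4\log\frac pq .
\end{equation}

\begin{theorem}[Janson \cite{Janson83}]
  If $t\ge t_*(p,q)$, then
  $\|e^{-tA}f\|_{L^p(\rho_a)}\le\|f\|_{L^q(\rho_a)}$ for all
  $f\in\Hol\cap L^q(\rho_a)$.
\end{theorem}

Carlen \cite{Carlen} identified the extremal functions as
exponentials.  Gross \cite{Gross99} extended Janson's theorem to
certain complex manifolds on which $A$ preserves $\Hol$, starting from
a \defword{logarithmic Sobolev inequality}
\begin{equation}\label{LSI}
  \int|f|^2\log|f|\,\rho_a\,dx\le cQ(f)+\beta\|f\|_{L^2}^2
  +\|f\|_{L^2}^2\log\|f\|_{L^2},\qquad f\in\Dom(Q).
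\end{equation}

Now let $G$ be a stratified complex Lie group with dilations
$\delta_\lambda$, and let $\rho_a$ be the kernel of $e^{a\Delta/4}$,
where $\Delta$ is the sub-Laplacian.  Unless $G$ is abelian, $A$ no
longer preserves $\Hol$.  In \cite{EGS} it is replaced by the
generator $B$ of the restriction of $Q$ to $\Hol$, whose semigroup is
$e^{-tB}f=f\circ\delta_{e^{-2t/a}}$.

\begin{theorem}[{\cite[Theorem 7.2]{EGS}}]\label{thm:EGS}
  Assume \eqref{LSI}.  If $0<q\le p<\infty$ and
  $t\ge\frac c2\log(p/q)$, then
  \[
    \|e^{-tB}f\|_{L^p(\rho_a)}\le e^{2\beta(1/q-1/p)}\|f\|_{L^q(\rho_a)}.
  \]
  Here $f$ ranges over $\Hol\cap L^q(\rho_a)$ if $q\ge1$, and over the
  $L^q$-closure of $\Hol\cap L^2(\rho_a)$ if $q<1$.
\end{theorem}

The hypothesis was verified in \cite{EGS} for the complex
Heisenberg--Weyl groups, by means of the gradient bounds of
\cite{Eldredge10,HuLi}.  Mao and Zhang \cite{MaoZhang} obtained such
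bounds on further groups of step two.  Very recently, Baudoin and Yang
\cite{BY} obtained them on every stratified group, and with them
\eqref{LSI}, with $\beta=0$ and with $c/a$ depending only on the
homogeneous dimension.  The best previous result known to us is
therefore Theorem \ref{thm:EGS} combined with \cite{BY}: a contraction
on every $G$, from the time $\frac c2\log(p/q)$ onward, with a constant
$c$ that is not explicit.

Our main result, Theorem \ref{thm:main}, says that for every
stratified complex group and all $0<q\le p<\infty$,
\begin{equation}\label{main-intro}
  \sup_{0\ne f\in\Hol\cap L^q(\rho_a)}
  \frac{\|e^{-tB}f\|_{L^p(\rho_a)}}{\|f\|_{L^q(\rho_a)}}
  =\begin{cases}1,& t\ge t_*(p,q),\\ \infty,&0\le t<t_*(p,q).\end{cases}
\end{equation}
When $q<p$ and $t=t_*$, the supremum is attained precisely at the
multiples of holomorphic characters of $G$.  No improvement of the
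constants in \eqref{LSI} would let Theorem \ref{thm:EGS} give
\eqref{main-intro}: on a nonabelian group, either $\beta>0$ or $c>a/2$
(Proposition \ref{prop:gap}).

We deduce \eqref{main-intro} from an inequality in which dilations
play no part.  On \emph{any} connected complex Lie group,
\begin{equation}\label{general-intro}
  \|f\|_{L^p(\rho_s)}\le\|f\|_{L^q(\rho_a)},
  \qquad f\in\Hol,\quad 0<s<a,\quad ps\le qa .
\end{equation}
The reason is that the heat semigroup averages right translations.
These distort the left-invariant metric, but they are biholomorphic.
So the heat flow $U$ of $|f|^q$ remains log-plurisubharmonic, with no
loss of constant, and a power of $U$ becomes a supersolution of the
heat equation after a change of time.

Several ingredients have antecedents.  Janson \cite{Janson97} proved
Gaussian hypercontractive estimates by It\^o calculus.  Deriving sharp
inequalities from closure properties of supersolutions is the method
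of Bennett and Bez \cite{BB}, applied to Nelson's theorem in
\cite{ABB}.  Graczyk, Kemp and Loeb \cite{GKL} brought the cone of
log-subharmonic functions into this subject, and Eldredge
\cite{Eldredge18} studied it on stratified groups.  Cecil and Hall
\cite{CH} studied heat kernel norms of harmonic and subharmonic
functions.  Finally, holomorphic functions on a complex group give
rise to holomorphic functionals on a flat Wiener space, as in Gross
and Malliavin \cite{GM}.  We do not use this, but it is another reason
to expect Gaussian constants in \eqref{general-intro}.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:groups} fixes notation and treats the heat flow
  of a function that is only assumed integrable against $\rho_a$.
\item Section \ref{sec:poly} answers the two questions posed in
  \cite[Section 4]{EGS}: polynomials are dense in
  $\Hol\cap L^p(\rho_a)$ for $p<1$, and $\Dom(B)=\Dom(A)\cap\Hol$.
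\item Section \ref{sec:super} gives the supersolution argument, and
  Section \ref{sec:psh} verifies its hypothesis for
  log-plurisubharmonic functions.
\item Section \ref{sec:main} proves \eqref{main-intro} and
  \eqref{general-intro}, with the cases of equality.
\item Section \ref{sec:real} shows that on nonabelian groups the
  Gaussian constants fail both in \eqref{LSI} and for log-subharmonic
  functions.  For the latter it also improves the result of
  \cite{Eldredge18}.
\item Section \ref{sec:heis} illustrates the main theorem on the
  complex Heisenberg group.
\end{itemize}
The preprint \cite{BY} is used only in Theorems \ref{thm:domain} and
\ref{thm:LSH}.  The main theorem is independent of it.

\section{Groups and heat kernels}\label{sec:groups}

\subsection{Definitions}

Let $G$ be a connected real Lie group with identity $e$ and right Haar
measure $dx$.  Fix $\eta_1,\dots,\eta_l$ generating its Lie algebra
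$\mathfrak g$, let $\widetilde\eta_i$ be the corresponding
left-invariant vector fields, and put
\[
  \Delta=\sum_i\widetilde\eta_i^{\,2},\qquad
  \nabla f=(\widetilde\eta_1f,\dots,\widetilde\eta_lf).
\]
By the \defword{heat equation} we mean $\partial_su=\frac14\Delta u$.
The diffusion $(g_s)_{s\ge0}$ with generator $\Delta/4$ and $g_0=e$
has continuous paths and infinite lifetime.  The law of $g_s$ has a
density $\rho_s$, the \defword{heat kernel}, which is smooth and
strictly positive on $(0,\infty)\times G$; see \cite{DGS,VSC}.  The
heat semigroup is
\[
  P_sF(x)=\EE F(xg_s)=\int_GF(xy)\rho_s(y)\,dy,\qquad P_0F=F .
\]
For measurable $F\ge0$ we allow the value $+\infty$.

\begin{notation}
  A number $a>0$ is fixed throughout.  For every $0<p<\infty$ we write
  $\|f\|_{L^p(\rho_s)}=(\int|f|^p\rho_s\,dx)^{1/p}$, and we abbreviate
  $\|f\|_{L^p(\rho_a)}$ to $\|f\|_p$.
\end{notation}

When $G$ is a \defword{complex} Lie group, with complex structure $J$,
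the generating family is always taken of the form
$\xi_1,J\xi_1,\dots,\xi_n,J\xi_n$.  We write $X_j,Y_j$ for the
left-invariant fields of $\xi_j,J\xi_j$, and $Z_j=\frac12(X_j-iY_j)$.
For $f\in\Hol$ we have $|\nabla f|^2=2\sum_j|Z_jf|^2$.

The group is \defword{stratified} if it is simply connected and
$\mathfrak g=V_1\oplus\dots\oplus V_m$, where $[V_1,V_j]=V_{j+1}$ and
$V_{m+1}=0$.  The generating family is then taken to be an orthonormal
basis for an inner product on $V_1$.  In the complex case the $V_j$
are complex subspaces and the inner product is Hermitian; this is the
setting of \cite{EGS}.  We identify a stratified group with
$\mathfrak g$ by the exponential map.  The \defword{dilation}
$\delta_\lambda$ multiplies $V_j$ by $\lambda^j$, where $\lambda$ is
real or complex according to the type of $G$.  For $\lambda\ne0$ it is
an automorphism, and
\begin{equation}\label{scaling}
  \int_G(F\circ\delta_\lambda)\rho_s\,dx=\int_GF\rho_{|\lambda|^2s}\,dx .
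\end{equation}
On a stratified group, $\rho_s$ is invariant under
$x\mapsto x^{-1}=-x$ and has Gaussian decay with respect to any
homogeneous norm \cite[Chapter IV]{VSC}.

\subsection{The heat flow of an integrable function}

We use Bony's local Harnack inequality, in the version that includes
derivatives; see \cite{Bony} and \cite[Section III.2]{VSC}.

\begin{theorem}\label{thm:harnack}
  Let $S\subset(0,a)\times G$ be compact, and let $L$ be a
  differential operator in $(s,x)$ with smooth coefficients.  There is
  a constant $C$ such that $\sup_S|Lu|\le Cu(a,e)$ for every
  nonnegative solution $u$ of the heat equation on
  $(0,\infty)\times G$.
\end{theorem}

\begin{lemma}\label{lem:flow}
  Let $F\in L^1(\rho_a)$ be continuous, nonnegative and not
  identically zero, and put $U(s,x)=P_sF(x)$.  Then $U$ is lower
  semicontinuous on $[0,\infty)\times G$, and it is a smooth positive
  solution of the heat equation on $(0,a)\times G$.  If
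  $\psi_n\in C_c^\infty(G)$, $0\le\psi_n\le1$ and $\psi_n\to1$
  pointwise, then $P_s(\psi_nF)\to U$ with all derivatives, locally
  uniformly on $(0,a)\times G$.
\end{lemma}

\begin{proof}
  The functions $U_n(s,x)=P_s(\psi_nF)(x)$ are continuous for $s\ge0$
  and are smooth nonnegative solutions for $s>0$.  We have $U_n\le U$,
  so $U_n\to U$ pointwise by Fatou's lemma.  Thus $U=\sup_nU_n$ is
  lower semicontinuous.  Since $U_n(a,e)\le\|F\|_1$, Theorem
  \ref{thm:harnack} bounds $U_n$ and each of its derivatives on
  compact subsets of $(0,a)\times G$, uniformly in $n$.  The
  Arzel\`a--Ascoli theorem gives the stated convergence.  Positivity
  follows from that of $\rho_s$.
\end{proof}

\section{Holomorphic polynomials and the operator $B$}\label{sec:poly}

In this section $G$ is a stratified complex group.

\begin{notation}
  $Q$ is the closure in $L^2(\rho_a)$ of the form
  $\int|\nabla f|^2\rho_a\,dx$ on $C_c^\infty(G)$, and $A$ is its
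  generator.  $B$ is the generator, in $\Hol\cap L^2(\rho_a)$, of the
  restriction of $Q$ to $\Hol\cap\Dom(Q)$.  We write $\Pol_k$ for the
  space of $f\in\Hol$ with $f\circ\delta_\lambda=\lambda^kf$ for all
  $\lambda$.  The span $\Pol$ of these spaces is the space of
  holomorphic polynomials.
\end{notation}

The following facts are proved in \cite[Sections 2--5]{EGS}.

\begin{proposition}\label{prop:facts}\mbox{}
  \begin{enumerate}[(a)]
  \item Each $f\in\Hol$ has an expansion
    $f(\delta_\lambda z)=\sum_k\lambda^kf_k(z)$, $\lambda\in\CC$, with
    $f_k\in\Pol_k$.  Also $Z_j\Pol_k\subset\Pol_{k-1}$ for $k\ge1$.
  \item The spaces $\Pol_k$ are mutually orthogonal in $L^2(\rho_a)$,
    and $B$ acts on $\Pol_k$ as multiplication by $2k/a$.  The space
    $\Pol$ is a core for $B$ and for $Q|_{\Hol}$, and it is dense in
    $\Hol\cap L^p(\rho_a)$ for $1\le p<\infty$.
  \item We have $\Pol\subset\Dom(A)\cap\Hol\subset\Dom(B)$, and
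    $Af=-\nabla f\cdot\nabla\log\rho_a$ for $f\in\Pol$.  On
    $\Dom(A)\cap\Hol$ we have $B=P_{\Hol}A$, where $P_{\Hol}$ is the
    orthogonal projection onto $\Hol\cap L^2(\rho_a)$.
  \item For $f\in\Hol\cap L^2(\rho_a)$ and $t\ge0$,
    \begin{equation}\label{semigroup}
      e^{-tB}f=f\circ\delta_{e^{-2t/a}} .
    \end{equation}
  \end{enumerate}
\end{proposition}

We take \eqref{semigroup} as the definition of $e^{-tB}f$ for every
$f\in\Hol$.  The next theorem answers \cite[Question 4.4]{EGS}; it
shows that the closure appearing in Theorem \ref{thm:EGS} is the whole
space.  The proof adapts the dilation argument familiar from Fock
spaces \cite[Chapter 2]{Zhu}.

\begin{theorem}\label{thm:density}
  $\Pol$ is dense in $\Hol\cap L^p(\rho_a)$ for $0<p<1$.
\end{theorem}

\begin{proof}
  Let $f\in\Hol\cap L^p(\rho_a)$.  For $z\in G$ the function
  $u_z(\lambda)=f(\delta_\lambda z)$ is entire.  Put
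  $M(z)=\frac1{2\pi}\int_0^{2\pi}|u_z(e^{i\theta})|^p\,d\theta$.  By
  \eqref{scaling}, $\int M\rho_a\,dz=\|f\|_p^p$.

  Let $0<r<R<1$.  Since $|u_z|^p$ is subharmonic, comparison with its
  Poisson integral gives $|u_z(\lambda)|^p\le2M(z)/(1-R)$ for
  $|\lambda|=R$.  Applying Cauchy's estimate and integrating in $z$,
  we get
  \[
    \|f_k\|_p^p\le\frac{2R^{-kp}}{1-R}\|f\|_p^p .
  \]
  Hence $\sum_k\|r^kf_k\|_p^p<\infty$, and
  $f\circ\delta_r=\sum_kr^kf_k$ lies in the closure of $\Pol$.

  By \eqref{scaling} again,
  \[
    \|f\circ\delta_r-f\|_p^p=\int_G\left(\frac1{2\pi}\int_0^{2\pi}
    |u_z(re^{i\theta})-u_z(e^{i\theta})|^p\,d\theta\right)\rho_a(z)\,dz .
  \]
  The inner mean tends to $0$ as $r\uparrow1$, and by subharmonicity
  it is at most $2M(z)$.  Dominated convergence finishes the proof.
\end{proof}

To answer \cite[Question 4.9]{EGS} we use the Li--Yau inequality of
Baudoin and Yang \cite[Proposition 8.12]{BY}.  At the fixed time $a$
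it states that, for some positive constants $C_1,C_2$,
\begin{equation}\label{LY}
  |\nabla\log\rho_a|^2\le C_1\frac{\Delta\rho_a}{\rho_a}+C_2 .
\end{equation}

\begin{theorem}\label{thm:domain}
  We have $\Dom(B)=\Dom(A)\cap\Hol$.  Consequently $B=P_{\Hol}A$ on
  all of $\Dom(B)$.
\end{theorem}

\begin{proof}
  Put $I(\varphi)=\int|\varphi|^2|\nabla\log\rho_a|^2\rho_a\,dx$.  For
  $\varphi\in C_c^\infty(G)$, \eqref{LY} and an integration by parts
  give
  $I(\varphi)\le2C_1Q(\varphi)^{1/2}I(\varphi)^{1/2}+C_2\|\varphi\|_2^2$.
  Therefore
  \[
    I(\varphi)\le C\big(Q(\varphi)+\|\varphi\|_2^2\big),
  \]
  and this extends to $\Dom(Q)$ by Fatou's lemma.  Let
  $f=\sum_kf_k\in\Pol$ and $\mu_k=2k/a$.  Then
  $2\sum_j\|Z_jf_k\|_2^2=Q(f_k)=\mu_k\|f_k\|_2^2$ and
  $Q(Z_jf_k)=\mu_{k-1}\|Z_jf_k\|_2^2$.  By Proposition
  \ref{prop:facts},
  \[
    \|Af\|_2^2\le2\sum_jI(Z_jf)
    \le C\sum_{k\ge1}(\mu_{k-1}+1)\mu_k\|f_k\|_2^2\le C'\|Bf\|_2^2 .
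  \]
  Since $\Pol$ is a core for $B$ and $A$ is closed,
  $\Dom(B)\subset\Dom(A)$.  The rest is Proposition
  \ref{prop:facts}(c).
\end{proof}

\section{A supersolution of the heat equation}\label{sec:super}

Here $G$ is any connected Lie group.  Because the argument involves
only nonnegative quantities, we need not know in advance that the left
side of \eqref{super-ineq} is finite.

\begin{proposition}\label{prop:super}
  Let $F$ and $U$ be as in Lemma \ref{lem:flow}.  Suppose that, for
  some constant $\kappa>0$,
  \begin{equation}\label{super-hyp}
    |\nabla U|^2\le\kappa\,U\Delta U\qquad\text{on }(0,a)\times G .
  \end{equation}
  Let $\gamma>1$, $\theta=1+\kappa(\gamma-1)$ and $b=a/\theta$.  Then
  \begin{equation}\label{super-ineq}
    \int_GF^\gamma\rho_b\,dx\le\left(\int_GF\rho_a\,dx\right)^\gamma .
  \end{equation}
  If equality holds in \eqref{super-ineq}, then equality holds
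  everywhere in \eqref{super-hyp}.
\end{proposition}

\begin{proof}
  By \eqref{super-hyp}, $\partial_sU=\frac14\Delta U\ge0$.  Together
  with lower semicontinuity at $s=0$, this gives $U(s,\cdot)\ge F$ for
  $0<s<a$.  The semigroup property now yields
  \begin{equation}\label{monotone}
    U(s,e)\le P_s[U(a-s,\cdot)](e)=U(a,e),\qquad0<s<a .
  \end{equation}

  Define $W(s,x)=U(\theta s,x)^\gamma$ on $(0,b)\times G$, and let
  $E=\partial_sW-\frac14\Delta W$.  With $U$ and its derivatives
  evaluated at $(\theta s,x)$, the chain rule gives
  \begin{align*}
    4E&=\gamma(\theta-1)U^{\gamma-1}\Delta U
       -\gamma(\gamma-1)U^{\gamma-2}|\nabla U|^2\\
      &=\gamma(\gamma-1)U^{\gamma-2}
        \big(\kappa\,U\Delta U-|\nabla U|^2\big)\ge0 .
  \end{align*}
  Fix $0<s<b$.  By It\^o's formula,
  \[
    W(s-\sigma,g_\sigma)+\int_0^\sigma E(s-\tau,g_\tau)\,d\tau,
    \qquad0\le\sigma<s,
  \]
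  is a local martingale.  It is nonnegative, so its expectation is at
  most $W(s,e)$, and $W(s,e)\le U(a,e)^\gamma$ by \eqref{monotone}.
  Since $U$ is lower semicontinuous and the paths are continuous,
  $\liminf_{\sigma\uparrow s}W(s-\sigma,g_\sigma)\ge F(g_s)^\gamma$.
  Fatou's lemma gives
  \[
    \EE\big[F(g_s)^\gamma\big]+\EE\int_0^sE(s-\tau,g_\tau)\,d\tau
    \le U(a,e)^\gamma .
  \]
  Letting $s\uparrow b$ and applying Fatou's lemma once more, we
  obtain
  \[
    \int_GF^\gamma\rho_b\,dx+\int_0^b\!\!\int_GE(b-\tau,x)\rho_\tau(x)\,dx\,d\tau
    \le\left(\int_GF\rho_a\,dx\right)^\gamma .
  \]
  This implies \eqref{super-ineq}.  In case of equality the double
  integral vanishes.  As $E$ is continuous and nonnegative and
  $\rho_\tau>0$, we then have $E=0$ on $(0,b)\times G$.
\end{proof}

\section{Log-plurisubharmonic functions}\label{sec:psh}

In this section $G$ is any connected complex Lie group.

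\begin{definition}
  A continuous function $F:G\to[0,\infty)$ is
  \defword{log-plurisubharmonic} if $\log F$ is plurisubharmonic, the
  value $-\infty$ being allowed.  A \defword{holomorphic character} is
  a holomorphic homomorphism $\chi:G\to\CC\setminus\{0\}$.
\end{definition}

If $f\in\Hol$, then $|f|$ is log-plurisubharmonic.  The class is closed
under positive powers.

\begin{proposition}\label{prop:psh}
  Let $F\in L^1(\rho_a)$ be log-plurisubharmonic and not identically
  zero, and put $U(s,x)=P_sF(x)$.
  \begin{enumerate}[(a)]
  \item We have $\Delta\log U\ge0$ on $(0,a)\times G$.  Equivalently,
    \eqref{super-hyp} holds with $\kappa=1$.
  \item Suppose that $F=|f|^q$ with $f\in\Hol$ and $q>0$, and that
    $\Delta\log U(s,e)=0$ for some $s\in(0,a)$.  Then $f$ is a
    constant multiple of a holomorphic character.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Fix $(s,x)\in(0,a)\times G$ and an index $j$.  By Lemma
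  \ref{lem:flow}, $\zeta\mapsto U(s,x\exp(\zeta\xi_j))$ is smooth and
  positive on $\CC$.  Choose $c_j\in\CC$ so that
  \[
    v(\zeta)=U(s,x\exp(\zeta\xi_j))\,|e^{-c_j\zeta}|
  \]
  has a critical point at $0$.  Let $\Delta_\CC$ be the Laplacian of
  the plane.  Since $\log|e^{-c_j\zeta}|$ is harmonic,
  \[
    \Delta_\CC v(0)=v(0)\,\Delta_\CC\log v(0)
    =U(s,x)\,(X_j^2+Y_j^2)\log U(s,x).
  \]
  On the other hand, $v=\int_Gv_y\,\rho_s(y)\,dy$, where
  \[
    v_y(\zeta)=F(x\exp(\zeta\xi_j)y)\,|e^{-c_j\zeta}| .
  \]
  For every $y$ the curve $\zeta\mapsto x\exp(\zeta\xi_j)y$ is
  holomorphic.  So $\log v_y$ is subharmonic or identically $-\infty$,
  and in either case $v_y$ is subharmonic.  Put
  \[
    D_rw=\frac4{r^2}\left(\frac1{2\pi}\int_0^{2\pi}w(re^{i\phi})\,d\phi-w(0)\right).
  \]
  Then $D_rv_y\ge0$, and $D_rw\to\Delta_\CC w(0)$ as $r\downarrow0$
  whenever $w$ is smooth near $0$.  Tonelli's theorem and Fatou's
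  lemma give
  \begin{equation}\label{levi}
    U(s,x)\,(X_j^2+Y_j^2)\log U(s,x)
    \ge\int_G\liminf_{k\to\infty}(D_{1/k}v_y)\,\rho_s(y)\,dy\ge0 .
  \end{equation}
  Summing over $j$ proves (a).

  For (b), take $x=e$.  The integral in \eqref{levi} vanishes for each
  $j$.  We have $v_y=|h_y|^q$, where
  $h_y(\zeta)=f(\exp(\zeta\xi_j)y)e^{-c_j\zeta/q}$.  If $f(y)\ne0$,
  then $v_y$ is smooth near $0$ and
  \[
    \Delta_\CC v_y(0)=q^2|f(y)|^{q-2}|h_y'(0)|^2 .
  \]
  The zero set of $f$ has measure zero.  So $h_y'(0)=0$ for almost
  every $y$, and by continuity for every $y$.  That is,
  \[
    \frac d{d\zeta}\Big|_{\zeta=0}f(\exp(\zeta\xi_j)y)=\frac{c_j}qf(y),
    \qquad y\in G,
  \]
  with $c_j$ independent of $y$.  Integrating along the one-parameter
  group, we find $f(\exp(\zeta\xi_j)y)=e^{c_j\zeta/q}f(y)$.  The
  elements $\exp(\zeta\xi_j)$ generate $G$, because $G$ is connected
  and the $\xi_j,J\xi_j$ generate $\mathfrak g$.  Hence for every
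  $x\in G$ there is a number $\chi(x)\ne0$ with $f(xy)=\chi(x)f(y)$
  for all $y$.  Setting $y=e$ shows that $f=f(e)\chi$ with
  $f(e)\ne0$.  It follows that $\chi$ is holomorphic and
  multiplicative.
\end{proof}

\begin{lemma}\label{lem:char}
  Let $\chi$ be a holomorphic character, and put
  $\omega=\sum_j|d\chi_e(\xi_j)|^2$.  Then
  $\|\chi\|_{L^p(\rho_s)}=e^{\omega ps/4}$ for all $p,s>0$.
\end{lemma}

\begin{proof}
  The function $u=\log|\chi|$ is a homomorphism into $\mathbb R$.  Its
  left-invariant derivatives are constant, so $\Delta u=0$ and
  $|\nabla u|^2=\omega$.  Thus $u(g_s)$ is a continuous local
  martingale starting at $0$, with quadratic variation $\omega s/2$.
  It is therefore a centered Gaussian variable with that variance, and
  $\EE e^{pu(g_s)}=e^{\omega p^2s/4}$.
\end{proof}

\section{Strong hypercontractivity at the optimal time}\label{sec:main}

We first treat arbitrary complex groups.

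\begin{theorem}\label{thm:general}
  Let $G$ be a connected complex Lie group.  Let $0<s<a$ and
  $0<p,q<\infty$, with $ps\le qa$.  Then every log-plurisubharmonic
  $F\in L^q(\rho_a)$ satisfies
  \[
    \|F\|_{L^p(\rho_s)}\le\|F\|_{L^q(\rho_a)} .
  \]
  Suppose that $F=|f|$ with $f\in\Hol$.  If $ps=qa$, equality holds if
  and only if $f$ is a constant multiple of a holomorphic character.
  If $ps<qa$, equality holds if and only if $f$ is constant.
\end{theorem}

\begin{proof}
  We may assume that $F$ is not identically zero.  Put
  $\gamma=a/s>1$, so that $p\le\gamma q$.  By Proposition
  \ref{prop:psh}(a), Proposition \ref{prop:super} applies to $F^q$ with
  $\kappa=1$, $\theta=\gamma$ and $b=s$.  Together with Jensen's
  inequality it gives
  \begin{equation}\label{chain}
    \|F\|_{L^p(\rho_s)}\le\|F\|_{L^{\gamma q}(\rho_s)}\le\|F\|_{L^q(\rho_a)} .
  \end{equation}

  Let $F=|f|$.  Equality in the second inequality of \eqref{chain}
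  forces $\Delta\log U\equiv0$ for the heat flow $U$ of $|f|^q$.  By
  Proposition \ref{prop:psh}(b), $f$ is then a multiple of a
  character.  Conversely, such functions give equality when $ps=qa$,
  by Lemma \ref{lem:char}.  If $ps<qa$, then $p<\gamma q$, and equality
  in the first inequality of \eqref{chain} forces $|f|$, and hence
  $f$, to be constant.  Constants always give equality.
\end{proof}

Our main theorem follows by scaling.

\begin{theorem}\label{thm:main}
  Let $G$ be a stratified complex Lie group, let $0<q\le p<\infty$,
  and let $t_*=\frac a4\log(p/q)$.
  \begin{enumerate}[(a)]
  \item For every $t\ge t_*$ and every $f\in\Hol\cap L^q(\rho_a)$,
    \begin{equation}\label{main-ineq}
      \|e^{-tB}f\|_{L^p(\rho_a)}\le\|f\|_{L^q(\rho_a)} .
    \end{equation}
  \item For $0\le t<t_*$, the operator $e^{-tB}$ is not bounded from
    $\Hol\cap L^q(\rho_a)$ to $L^p(\rho_a)$.
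  \item If $t=t_*>0$, equality holds in \eqref{main-ineq} exactly for
    the functions $f=Ce^{\ell}$, where $C\in\CC$ and $\ell$ is a
    complex linear functional on $\mathfrak g$ vanishing on
    $V_2\oplus\dots\oplus V_m$.  If $t>t_*$, equality holds exactly
    for constants.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Put $s=ae^{-4t/a}$.  By \eqref{scaling} and \eqref{semigroup},
  $\|e^{-tB}f\|_p=\|f\|_{L^p(\rho_s)}$.  The condition $t\ge t_*$ is
  equivalent to $ps\le qa$, and $t=t_*$ is equivalent to $ps=qa$.
  Since $G$ is simply connected and
  $[\mathfrak g,\mathfrak g]=V_2\oplus\dots\oplus V_m$, its holomorphic
  characters are the functions $e^\ell$ in (c).  Thus Theorem
  \ref{thm:general} gives (a) and (c), apart from the trivial case
  $t=0$, $p=q$.

  If $t<t_*$, then $ps>qa$, and Lemma \ref{lem:char} gives
  \[
    \frac{\|e^{-tB}e^\ell\|_p}{\|e^\ell\|_q}
    =\exp\Big(\frac{ps-qa}4\sum_j|\ell(\xi_j)|^2\Big).
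  \]
  This is unbounded as $\ell$ varies, which proves (b).
\end{proof}

\begin{remark}
  The norm of a holomorphic function with values in a complex Banach
  space is log-plurisubharmonic.  So \eqref{main-ineq} holds for such
  functions too.
\end{remark}

Differentiating at $t=0$ gives a logarithmic Sobolev inequality for
holomorphic functions whose constant does not depend on the group.

\begin{corollary}\label{cor:LSI}
  On a stratified complex Lie group, every $f\in\Hol\cap\Dom(Q)$
  satisfies
  \[
    \int_G|f|^2\log|f|\,\rho_a\,dx\le\frac a4Q(f)+\|f\|_2^2\log\|f\|_2 .
  \]
  The constant $a/4$ is optimal.
\end{corollary}

\begin{proof}
  Let $f\in\Pol$ with $\|f\|_2=1$, and put $p(t)=2e^{4t/a}$.  By
  Theorem \ref{thm:main}, $\int|e^{-tB}f|^{p(t)}\rho_a\,dx\le1$ for
  $t\ge0$, with equality at $t=0$.  The integrand is $C^1$ in $t$, and
  the derivative of $|e^{-tB}f|^{p(t)}$ has polynomial growth,
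  uniformly for $t\in[0,1]$.  Taking the right derivative at $0$ gives
  \[
    \frac8a\int_G|f|^2\log|f|\,\rho_a\,dx-2Q(f)\le0 .
  \]
  The general case follows by homogeneity and Fatou's lemma, since
  $\Pol$ is a core for $Q|_{\Hol}$ and $r^2\log r$ is bounded below.

  A character $f=e^\ell$ satisfies $|\nabla f|^2=2\omega|f|^2$, so it
  belongs to $\Dom(Q)$ by a cutoff argument.  Lemma \ref{lem:char}
  gives $\|f\|_2^2=e^{\omega a}$, $Q(f)=2\omega e^{\omega a}$ and
  $\int|f|^2\log|f|\,\rho_a\,dx=\omega ae^{\omega a}$.  Hence $f$ gives
  equality.
\end{proof}

\section{Comparison with the real theory}\label{sec:real}

In this section $G$ is a real stratified group, for instance the real
group underlying a complex one.  The form $Q$ is defined as before.
Let $x_1,\dots,x_l$ be the coordinates of the $V_1$-component in the
basis $\eta_1,\dots,\eta_l$.  Then $\widetilde\eta_ix_j=\delta_{ij}$,
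and under $\rho_s$ each $x_i$ is a centered Gaussian variable of
variance $s/2$.

\subsection{The logarithmic Sobolev constant}

\begin{proposition}\label{prop:gap}
  If $G$ is not abelian and \eqref{LSI} holds with $\beta=0$, then
  $c>a/2$.
\end{proposition}

\begin{proof}
  Suppose $c\le a/2$.  The usual linearization of \eqref{LSI} at the
  constant function $1$ gives
  $\operatorname{Var}_{\rho_a}(\varphi)\le\frac a2Q(\varphi)$ for real
  $\varphi\in\Dom(Q)$.  Equality holds for $\varphi=x_i$.  So $x_i$
  lies in the kernel of the nonnegative form
  $\frac a2Q-\operatorname{Var}_{\rho_a}$, and
  \[
    \frac a2\int_G(\widetilde\eta_i\varphi)\rho_a\,dx
    =\int_Gx_i\varphi\,\rho_a\,dx,\qquad\varphi\in C_c^\infty(G).
  \]
  Thus $\widetilde\eta_i\rho_a=-\frac2ax_i\rho_a$ for every $i$.  The
  function $\rho_a\exp(\sum_ix_i^2/a)$ is then annihilated by all the
  $\widetilde\eta_i$, so it is constant.  Since $V_2\ne0$, this
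  contradicts the integrability of $\rho_a$.
\end{proof}

Consequently, on every nonabelian stratified complex group and for
all $q<p$, Theorem \ref{thm:main}(a) is strictly stronger than each
instance of Theorem \ref{thm:EGS}.

\subsection{Log-subharmonic functions}

Following \cite{Eldredge18}, we call $F\in C^2(G)$
\defword{log-subharmonic} if $F>0$ and $\Delta\log F\ge0$.  Right
translations need not preserve this class.  In place of Proposition
\ref{prop:psh} we use \cite[Theorem E]{BY}: there is a constant
$K\ge1$ such that
\begin{equation}\label{gradient}
  |\nabla P_s\varphi|\le KP_s|\nabla\varphi|,
  \qquad s>0,\quad\varphi\in C_c^\infty(G).
\end{equation}
By approximation this also holds for $\varphi\in C_c^1(G)$.

\begin{theorem}\label{thm:LSH}
  Let $0<q<p<\infty$, and let $r>0$ satisfy
  $r^{-2}\ge1+K^2(p/q-1)$.  Then $\|F\circ\delta_r\|_p\le\|F\|_q$ for
  every log-subharmonic $F\in L^q(\rho_a)$.
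\end{theorem}

\begin{proof}
  Replacing $F$ by $F^q$, we may assume $q=1$.  Choose
  $\psi\in C_c^\infty(G)$ with $0\le\psi\le1$ and $\psi=1$ near $e$.
  Put $\psi_n=\psi\circ\delta_{1/n}$ and $F_n=\psi_n^2F$.  Then
  $|\nabla\psi_n|\le C/n$ and $|\Delta(\psi_n^2)|\le C/n^2$.  We have
  $\Delta F\ge|\nabla F|^2/F$ and
  \[
    4\psi_n|\nabla\psi_n||\nabla F|
    \le\frac1n\psi_n^2\frac{|\nabla F|^2}F+4n|\nabla\psi_n|^2F .
  \]
  The product rule therefore gives
  \[
    \Delta F_n\ge\Big(1-\frac1n\Big)\psi_n^2\frac{|\nabla F|^2}F-\frac{C'}nF,
    \qquad|\nabla F_n|\le|\nabla F|+\frac{C'}nF .
  \]
  Apply $P_s$ with $0<s<a$, use $P_s\Delta F_n=\Delta P_sF_n$ and
  \eqref{gradient}, and let $n\to\infty$.  By Lemma \ref{lem:flow} and
  Fatou's lemma, $U=P_sF$ satisfies
  \[
    \Delta U\ge P_s\big(|\nabla F|^2/F\big),\qquad
    |\nabla U|\le KP_s|\nabla F| .
  \]
  The Cauchy--Schwarz inequality now gives \eqref{super-hyp} with
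  $\kappa=K^2$.  Define $\gamma\ge p$ by $r^{-2}=1+K^2(\gamma-1)$.  By
  \eqref{scaling}, Jensen's inequality and Proposition
  \ref{prop:super},
  $\|F\circ\delta_r\|_p\le\|F\|_{L^\gamma(\rho_{ar^2})}\le\|F\|_1$.
\end{proof}

\begin{remark}
  The standard semigroup argument turns \eqref{gradient} into
  \eqref{LSI} with $c=K^2a/2$ and $\beta=0$.  With this input,
  \cite[Theorem 1.1]{Eldredge18} gives the conclusion of Theorem
  \ref{thm:LSH} in the smaller range $r^{-2}\ge(p/q)^{K^2}$, and under
  the additional assumption $F\in L^p(\rho_a)$.
\end{remark}

If $G$ is abelian, then $K=1$ and we recover the range $r^2\le q/p$ of
\cite{GKL}.  This range is valid on no other stratified group, so
plurisubharmonicity cannot be weakened to subharmonicity in Theorem
\ref{thm:general}.

\begin{theorem}\label{thm:fail}
  Suppose that $G$ is not abelian.  Let $0<q<p<\infty$ and
  $r=\sqrt{q/p}$.  There is a smooth log-subharmonic
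  $F\in L^p(\rho_a)$ with $\|F\circ\delta_r\|_p>\|F\|_q$.
\end{theorem}

\begin{proof}
  We begin by constructing a harmonic polynomial.  Let $z$ be a
  nonzero linear functional on $V_2$, extended by zero on the other
  layers.  The skew form $z([\cdot,\cdot])$ on $V_1$ is nonzero.  After
  an orthogonal change of basis and a rescaling of $z$, we may assume
  that $z([\eta_j,\eta_2])=\delta_{j1}$ for all $j$.  The
  Baker--Campbell--Hausdorff formula gives
  $\widetilde\eta_iz=\frac12\sum_jx_jz([\eta_j,\eta_i])$.  Hence
  $\Delta z=0$ and $\Delta(x_2z)=2\widetilde\eta_2z=x_1$.  So
  \[
    w=x_2z-\tfrac16x_1^3
  \]
  is harmonic, and it is homogeneous of degree $3$.  Since $x_1x_2z$ is
  odd under inversion,
  $\int x_1w\,\rho_1\,dx=-\frac16\int x_1^4\rho_1\,dx<0$.

  Let $u=x_1+\tau w$.  As $u\circ\delta_{-1}=-u$, \eqref{scaling} gives
  $\int u\rho_s\,dx=0$.  It also gives
  \[
    \Lambda(s):=\frac1s\int u^2\rho_s\,dx
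    =\frac12+2\tau s\int x_1w\,\rho_1\,dx+\tau^2s^2\int w^2\rho_1\,dx .
  \]
  We can therefore fix a small $\tau>0$ for which
  $\Lambda(ar^2)>\Lambda(a)$.

  The function $e^{\epsilon u}$ is not integrable, so we modify it far
  from $e$.  The homogeneous dimension $D$ of $G$ is at least $4$.
  Hence there is a homogeneous norm $N$, smooth away from $e$, with
  $\Delta N^{2-D}=0$ there; see \cite{Folland} and
  \cite[Section 5.4]{BLU}.  It follows that
  $\Delta N=(D-1)|\nabla N|^2/N\ge0$ away from $e$.  Choose a smooth
  convex function $\vartheta$ on $\mathbb R$ with $\vartheta(t)=|t|$
  for $|t|\ge1$, and put
  $\Phi(t,t')=\frac12(t+t'+\vartheta(t-t'))$.  Then $\Phi$ is convex and
  nondecreasing in each variable, and it equals $\max(t,t')$ when
  $|t-t'|\ge1$.

  Put $R=\epsilon^{-1/4}$.  Since $|u|\le C(1+N)^3$, for small
  $\epsilon>0$ we have $R>2$ and $|\epsilon u|\le1$ on $\{N\le3R\}$.
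  Define
  \[
    v=\begin{cases}\Phi(\epsilon u,N-2R)&\text{on }\{N<3R\},\\
      N-2R&\text{on }\{N>2R+2\}.\end{cases}
  \]
  The two formulas agree on the overlap, and $v=\epsilon u$ on
  $\{N\le R\}$.  So $v$ is smooth on $G$, $\Delta v\ge0$, and
  $v\le N+2$.  Thus $F=e^v$ is log-subharmonic, and all its positive
  powers are integrable against each $\rho_s$.

  Fix $\nu,s>0$.  By the Gaussian decay of $\rho_s$, the integrals of
  $F^\nu\rho_s$ and $(1+u^2)\rho_s$ over $\{N>R\}$ are
  $O(\epsilon^3)$.  On $\{N\le R\}$ we expand $e^{\nu\epsilon u}$ to
  second order.  The result is
  \[
    \log\|F\|_{L^\nu(\rho_s)}=\tfrac12\epsilon^2\nu s\,\Lambda(s)+O(\epsilon^3).
  \]
  Taking $(\nu,s)=(p,ar^2)$ and $(\nu,s)=(q,a)$, we find
  \[
    \log\frac{\|F\circ\delta_r\|_p}{\|F\|_q}
    =\tfrac12\epsilon^2qa\big(\Lambda(ar^2)-\Lambda(a)\big)+O(\epsilon^3),
  \]
  which is positive for small $\epsilon$.
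\end{proof}

\section{The complex Heisenberg group}\label{sec:heis}

Let $G=\CC^3$ with the product
\[
  z\cdot z'=\big(z_1+z_1',\ z_2+z_2',\ z_3+z_3'+\tfrac12(z_1z_2'-z_2z_1')\big),
\]
and let $\xi_1,\xi_2$ be the first two standard basis vectors.  For
this group, \cite[Section 8]{EGS} obtains a contraction from the time
$K^2a\log(p/q)$ onward, with $K$ as in \eqref{gradient}.  Theorem
\ref{thm:main} replaces $K^2$ by $1/4$.

\begin{corollary}
  Let $0<q<p<\infty$ and $r=\sqrt{q/p}$.  Every entire function
  $f\in L^q(\rho_a)$ on the complex Heisenberg group satisfies
  \[
    \left(\int_{\CC^3}|f(rz_1,rz_2,r^2z_3)|^p\rho_a(z)\,dz\right)^{1/p}
    \le\left(\int_{\CC^3}|f(z)|^q\rho_a(z)\,dz\right)^{1/q}.
  \]
  Equality holds if and only if $f(z)=Ce^{c_1z_1+c_2z_2}$ for some
  $C,c_1,c_2\in\CC$.
\end{corollary}

\begin{remark}
  The central variable detects the same critical time.  Under
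  $\rho_s$, $\Re z_3$ is the difference of the L\'evy areas of two
  independent planar Brownian motions at time $s/2$.  For
  $f=e^{\mu z_3}$ with $\mu>0$, L\'evy's formula \cite{Levy} gives
  \[
    \int_G|f|^p\rho_s\,dz=\frac1{\cos^2(\mu ps/4)}\qquad\text{if }\mu ps<2\pi,
  \]
  and the integral is infinite otherwise.  Given $0\le t<t_*(p,q)$, put
  $s=ae^{-4t/a}$ and choose $\mu$ with $\mu qa<2\pi\le\mu ps$.  Then
  $f\in L^q(\rho_a)$, while $e^{-tB}f\notin L^p(\rho_a)$.
\end{remark}

\end{document}
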